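# The one-point distributions of the KPZ fixed point determine its initial condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inverse problem for the KPZ fixed point started from a deterministic upper semicontinuous profile of at most linear growth. We prove that the laws of the height above a single site, over an arbitrarily short interval of positive times, determine the profile on the whole line up to reflection about that site. The one-point laws at a single time, on an arbitrarily short interval of sites, determine it exactly. Only the far upper tails of these laws are needed. The proof isolates the first term of a Fredholm series by a Phragmén–Lindelöf argument. This reduces the question to an inverse crossing problem for Brownian motion with a pair of rough barriers, which we solve without regularity assumptions.

*AMS subject classifications.* 60K35, 60J65, 35R30.

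*Key words.* KPZ fixed point, inverse problem, Airy process, boundary crossing, Fredholm determinant.

## 1. Introduction

Let UC be the set of upper semicontinuous functions $h:\mathbb R\to[-\infty,\infty)$, not identically $-\infty$, such that $h(y)\le A+\gamma|y|$ for some $A,\gamma\ge0$. Let $\mathfrak h(t,x)$ be the KPZ fixed point of Matetski, Quastel and Remenik (2021), started from $h\in\mathrm{UC}$, and write

$$F_h(t,x,r):=\mathbb P(\mathfrak h(t,x)\le r).$$

If $\mathcal A$ denotes the Airy$_2$ process, then

$$F_h(t,x,r)=\mathbb P\Big(t^{1/3}\mathcal A(t^{-2/3}y)\le r+\frac{(x-y)^2}{t}-h(y)\quad\forall y\in\mathbb R\Big).\tag{1.1}$$

Thus $F_h$ is the probability that $\mathcal A$ does not cross a boundary built from $h$. With $\check h(y):=h(-y)$ and $h_\lambda(y):=\lambda^{-1}h(\lambda^2y)$ for $\lambda>0$, we have

$$\begin{gathered}F_{h(\cdot+c)}(t,x,r)=F_h(t,x+c,r),\qquad F_{\check h}(t,x,r)=F_h(t,-x,r),\\ F_{h_\lambda}(t,x,r)=F_h(\lambda^3t,\lambda^2x,\lambda r).\end{gathered}\tag{1.2}$$

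The correspondence between $h$ and $F_h$ raises two questions.

1. *The direct problem*: compute $F_h$ from $h$.
2. *The inverse problem*: decide whether the laws $F_h(t,x,\cdot)$, known on a given set of points $(t,x)$ away from $t=0$, determine $h$.

The direct problem has been solved. Following work of Corwin, Quastel and Remenik (2013) and Quastel and Remenik (2019) on the probabilities (1.1), Matetski, Quastel and Remenik (2021) expressed $F_h$ as the Fredholm determinant of an operator built from Brownian hitting probabilities. Quastel and Remenik (2022) deduced that $\partial_r^2\log F_h$ solves the KP-II equation. Quastel and Rodriguez (2026) characterized this solution, for $h$ bounded above, by its behaviour as $t\downarrow0$.

We know of no earlier treatment of the inverse problem. One can recover $h$ from the whole operator, or from data reaching down to $t=0$, by a small time limit. Here we are given only determinants, at times bounded away from zero. The recent preprint arXiv:2612.22005 solves a different reconstruction problem, in which the driving noise is recovered from one trajectory with narrow wedge initial data. The analogous question for Gaussian vectors, whether the law of the extreme coordinate identifies the parameters, goes back to Basu and Ghosh (1978).

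For every $h$, the tail $1-F_h(t,x,r)$ is $\exp\{-(\frac43+o(1))r^{3/2}/\sqrt t\}$. We call $h,k\in\mathrm{UC}$ *tail equivalent at* $(t,x)$ if

$$F_h(t,x,r)-F_k(t,x,r)=O\big(e^{-2r^{3/2}/\sqrt t}\big)\qquad\text{as }r\to\infty.\tag{1.3}$$

This holds, in particular, when the two laws coincide. No uniformity in $(t,x)$ is required, and we have not optimized the constant 2.

**Theorem 1.** *Let $h,k\in\mathrm{UC}$.*

1. *Fix $x_0\in\mathbb R$. If the times $t$ such that $h$ and $k$ are tail equivalent at $(t,x_0)$ have an accumulation point in $(0,\infty)$, then $k=h$ or $k=h(2x_0-\cdot)$.*
2. *Fix $t_0>0$. If the sites $x$ such that $h$ and $k$ are tail equivalent at $(t_0,x)$ have an accumulation point in $\mathbb R$, then $k=h$.*

In terms of KP-II, the second assertion is backward uniqueness within this family of solutions. The first says that such a solution is determined, up to reflection, by its values on $\{x=x_0\}$, although the equation is of second order in $x$.

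By (1.2), the reflection in the first assertion cannot be removed. A single observation point is not enough: by (1.1), all the profiles $h(y+c)-(2cy+c^2)/t$, $c\in\mathbb R$, give the same law at $(t,0)$. In the second assertion, an infinite discrete set of sites is not enough: if $h$ has period 1, then $h$ and $\check h$ give the same law at every integer site.

The proof has four steps. First, the Fredholm series gives the trace of the kernel up to an exponentially smaller error, and estimates at complex heights remove that error. Second, linear differential equations recover the kernel from its trace. When only one site is observed, they recover the sum of the kernels of $h$ and $\check h$. Third, letting $t\downarrow0$ turns kernels into crossing probabilities of Brownian bridges. Finally, we show that the sum of the crossing probabilities of two barriers determines the unordered pair of barriers. The barriers may be discontinuous and may cross each other infinitely often.

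Section 2 defines and estimates the kernel. The first two steps are carried out in Section 3, and the last two in Sections 4 and 5. Section 6 proves Theorem 1 and classifies the profiles whose one-point laws are stationary or self-similar.

## 2. The kernel for complex values of the parameters

We begin with the determinantal formula, and then extend its kernel to complex parameters. For $t>0$, put

$$s_{t,y}(w):=t^{-1/3}\exp\Big(\frac{2y^3}{3t^2}+\frac{wy}{t}\Big)\,\mathrm{Ai}\big(t^{-1/3}w+t^{-4/3}y^2\big).$$

For real $y$ and any real $\lambda$ with $t\lambda+y>0$,

$$s_{t,y}(w)=\frac1{2\pi i}\int_{\operatorname{Re}\xi=\lambda}e^{t\xi^3/3+y\xi^2-w\xi}\,d\xi.\tag{2.1}$$

Throughout, Brownian motions and bridges have generator $\partial^2$, so the transition density is $p_y(w)=(4\pi y)^{-1/2}e^{-w^2/4y}$.

Fix $a\in\mathbb R$. For a Brownian motion $B$ started at $z$, let $\tau_\pm:=\inf\{y\ge0: B(y)\le h(a\pm y)\}$. Define

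$$\begin{aligned}
f(z)&:=s_{t,a-x}(u-z),& f^h(z)&:=\mathbb E_z\big[s_{t,a-x-\tau_-}(u-B(\tau_-));\ \tau_-<\infty\big],\\
g(z)&:=s_{t,x'-a}(v-z),& g^h(z)&:=\mathbb E_z\big[s_{t,x'-a-\tau_+}(v-B(\tau_+));\ \tau_+<\infty\big],
\end{aligned}$$

and

$$K_h(t;x,u;x',v):=\int_{\mathbb R}\big(f^hg+fg^h-f^hg^h\big)(z)\,dz.\tag{2.2}$$

We use the following result of Matetski, Quastel and Remenik (2021, Sections 3 and 4), where $s_{t,y}(w)$ is written $\mathbf S_{t,y}(-w)$. *For $h\in\mathrm{UC}$, the kernel (2.2) does not depend on $a$, and*

$$F_h(t,x,r)=\sum_{m=0}^\infty\frac{(-1)^m}{m!}\int_{(r,\infty)^m}\det\big[K_h(t;x,u_i;x,u_j)\big]_{i,j=1}^m\,du.\tag{2.3}$$

Directly from (2.2),

$$\begin{aligned}K_{\check h}(t;x,u;x',v)&=K_h(t;-x',v;-x,u),\\ K_{h_\lambda}(t;x,u;x',v)&=\lambda K_h(\lambda^3t;\lambda^2x,\lambda u;\lambda^2x',\lambda v).\end{aligned}\tag{2.4}$$

The second identity allows us to work near $t=1$.

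Powers of complex numbers are principal values. Note that $\operatorname{Re}\zeta^{1/2}$ and $\operatorname{Re}\zeta^{3/2}$ are continuous on all of $\mathbb C$. Set

$$\varphi(y,w):=\operatorname{Re}\Big[\tfrac23y^3+wy-\tfrac23(w+y^2)^{3/2}\Big],\qquad N(y,w):=|y|^3+|w|^{3/2}.$$

**Lemma 2.1.**

1. *For each $\eta>0$ there are $\delta,C>0$ such that, for all complex $y,w,y',w'$ and $|t-1|\le\delta$,*
$$|s_{t,y+y'}(w+w')|\le C\exp\{\varphi(y,w)+\eta N(y,w)+CN(y',w')\}.$$
2. *If $\operatorname{Re}u\ge0$ and $q\ge0$, then*
$$\operatorname{Re}(u+q)^{3/2}\ge\operatorname{Re}u^{3/2}+q^{3/2},\qquad \operatorname{Re}(u-q)^{3/2}\ge\operatorname{Re}u^{3/2}-\tfrac32q\operatorname{Re}\sqrt u.$$

*Proof.* 1. The asymptotics of the Airy function give $|\mathrm{Ai}(\zeta)|\le C\exp(-\frac23\operatorname{Re}\zeta^{3/2})$ on $\mathbb C$; see Olver (1974). Hence, for $|t-1|\le\frac12$, we have $|s_{t,y}(w)|\le Ce^{\varphi_t(y,w)}$, where

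$$\varphi_t(y,w):=\operatorname{Re}\Big[\frac{2y^3}{3t^2}+\frac{wy}t-\frac23\big(t^{-1/3}w+t^{-4/3}y^2\big)^{3/2}\Big].$$

This function is jointly continuous, and $\varphi_1=\varphi$. Both $\varphi_t$ and $N$ are multiplied by $\lambda^3$ under $(y,w)\mapsto(\lambda y,\lambda^2w)$, $\lambda>0$. Rescaling to $N(y,w)=1$ and using uniform continuity, we find $\delta$ such that

$$\varphi_t(y+y',w+w')-\varphi(y,w)\le\eta N(y,w)$$

whenever $|t-1|\le\delta$ and $N(y',w')\le\delta N(y,w)$. If instead $N(y',w')>\delta N(y,w)$, both terms on the left are at most $CN(y',w')$ in absolute value.

2. For real $q$, the derivative of $\operatorname{Re}(u+q)^{3/2}$ is $\frac32\operatorname{Re}\sqrt{u+q}$. Since $(\operatorname{Re}\sqrt\zeta)^2=(|\zeta|+\operatorname{Re}\zeta)/2$, this derivative is nondecreasing in $q$, and it is at least $\frac32\sqrt q$ for $q\ge0$. Integrating gives both inequalities. ∎

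For $\operatorname{Re}u,\operatorname{Re}v\ge0$, let

$$\Lambda(u,v):=\max\big\{(\operatorname{Re}\sqrt u)^2-\operatorname{Re}v,\ (\operatorname{Re}\sqrt v)^2-\operatorname{Re}u\big\}.$$

Then $0\le\Lambda\le|u|+|v|$. For real arguments $\Lambda=|u-v|$, and on the diagonal $\Lambda(u,u)=(|u|-\operatorname{Re}u)/2$.

**Proposition 1.** *Let $h\in\mathrm{UC}$.*

1. *For $x,x'\in\mathbb R$ and $\varepsilon>0$ there is $C$ such that, whenever $\operatorname{Re}u,\operatorname{Re}v\ge0$,*
$$|K_h(1;x,u;x',v)|\le C\exp\Big\{-\tfrac23\operatorname{Re}(u^{3/2}+v^{3/2})+\tfrac{\sqrt2}3\Lambda^{3/2}+\varepsilon\big(|u|^{3/2}+|v|^{3/2}\big)\Big\}.\tag{2.5}$$
2. *$K_h$ is real analytic on $(0,\infty)\times\mathbb R^4$ and entire in $(u,v)$. It satisfies*
$$\partial_xK_h=-\partial_u^2K_h,\qquad\partial_{x'}K_h=\partial_v^2K_h,\qquad\partial_tK_h=-\tfrac13(\partial_u^3+\partial_v^3)K_h.\tag{2.6}$$

*Proof.* 1. Take $a=0$, $0<\eta\le\frac1{24}$, and $\delta$ as in Lemma 2.1. For use in part 2, we allow complex $t$ with $|t-1|\le\delta$, and complex $x,x'$ in a bounded set. Write

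$$\Xi(u):=\exp\{-\tfrac23\operatorname{Re}u^{3/2}+2\eta|u|^{3/2}\}.$$

Lemma 2.1 with $y=0$, $y'=-x$, $w=u-z$ and $w'=0$ gives

$$|f(z)|\le C\,\Xi(u)\times\begin{cases}\exp\{z\operatorname{Re}\sqrt u+2\eta z^{3/2}\},&z\ge0,\\ \exp\{-\frac12|z|^{3/2}\},&z\le0.\end{cases}\tag{2.7}$$

To bound $f^h$, let $\tau=\tau_-$ and $Z=B(\tau)$, and write $Z^\pm$ for the positive and negative parts of $Z$. On $\{n-1\le\tau<n\}$, where $n\ge1$ is an integer, we have $Z\le A_1n$ with $A_1:=A+\gamma$. Apply Lemma 2.1 with

$$y=-n,\qquad w=u+Z^-,\qquad y'=n-\tau-x,\qquad w'=-Z^+.$$

Here $N(y',w')\le Cn^{3/2}$, and

$$\varphi(-n,u+Z^-)\le-\tfrac23\operatorname{Re}u^{3/2}-\tfrac43n^3-n\operatorname{Re}u-\tfrac23(Z^-)^{3/2}.$$

Therefore, on this event,

$$|s_{t,-x-\tau}(u-Z)|\le C\,\Xi(u)\exp\{-n^3-n\operatorname{Re}u-\tfrac12(Z^-)^{3/2}\}.\tag{2.8}$$

For $z\ge0$, the reflection principle gives

$$\mathbb P_z(\tau<n)\le\exp\{-((z-A_1n)^+)^2/4n\}\le\exp\{-z^2/4n+A_1z/2\}.$$

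Hence

$$|f^h(z)|\le C\,\Xi(u)\sum_{n\ge1}\exp\Big\{-n^3-n\operatorname{Re}u-\frac{z^2}{4n}+\frac{A_1z}2\Big\},\qquad z\ge0.\tag{2.9}$$

For $z<0$, on $\{\tau<n\}$ either $Z^-\ge|z|/2$, or $B$ has risen by $|z|/2$ before time $n$. The latter has probability at most $e^{-z^2/16n}$. Combine this with (2.8), (2.9) and Young's inequality

$$|z|^{3/2}\le\frac{3z^2}{4n}+\frac{n^3}4.\tag{2.10}$$

We obtain, for some $c>0$,

$$|f^h(z)|\le C\,\Xi(u)e^{-c|z|^{3/2}}\qquad\forall z\in\mathbb R.\tag{2.11}$$

The same bounds hold for $g$ and $g^h$, with $v$ in place of $u$.

By (2.7) and (2.11), the integral of $|f^hg^h|$ over $\mathbb R$, and those of $|f^hg|$ and $|fg^h|$ over $z<0$, are at most $C\,\Xi(u)\Xi(v)$.

For $z\ge0$, put $\beta=\operatorname{Re}\sqrt v$. By (2.7) and (2.9),

$$|f^hg|(z)\le C\,\Xi(u)\Xi(v)\,e^{-\eta z^{3/2}}\sum_{n\ge1}e^{E_n},$$

where

$$E_n:=-n^3-n\operatorname{Re}u-\frac{z^2}{4n}+\beta z+4\eta z^{3/2}.$$

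Apply (2.10) and maximize over $z$. Since $\beta^2\le|v|$, $(1-12\eta)^{-1}\le1+24\eta$, and $nL-\frac23n^3\le\frac{\sqrt2}3L^{3/2}$ for $L\ge0$, we get

$$E_n\le-(1-\eta)n^3+n\Big(\frac{\beta^2}{1-12\eta}-\operatorname{Re}u\Big)\le-\frac{n^3}4+\frac{\sqrt2}3\big(\Lambda+24\eta|v|\big)^{3/2}.$$

The term $fg^h$ is symmetric. Summing over $n$, integrating over $z$, and choosing $\eta$ small in terms of $\varepsilon$ proves (2.5).

2. All the bounds above hold with absolute values inside the expectations. If $u,v$ range over a bounded subset of $\mathbb C$, we may move them from $w$ to $w'$ in Lemma 2.1, and the same bounds apply with $u=v=0$.

Thus (2.2) is an integral of holomorphic functions whose absolute integral is locally bounded on $\{|t-1|<\delta\}\times\mathbb C^4$. It is therefore holomorphic there, and may be differentiated under the integral and expectation signs. Scaling, as in (2.4), covers every $t>0$.

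Finally, (2.1) gives $\partial_ys=\partial_w^2s$ and $\partial_ts=-\frac13\partial_w^3s$, which yield (2.6). ∎

The equations (2.6) are the ones from which Quastel and Remenik (2022) derive KP-II.

## 3. Recovering the kernel from upper tails

Tail equivalence says that two traces are close. We first show that they are then equal, by an argument of the kind used in Watson's uniqueness theorem for asymptotic series. We then pass from the diagonal to the whole kernel.

**Proposition 2.** *If $h$ and $k$ are tail equivalent at $(t,x)$, then*

$$K_h(t;x,r;x,r)=K_k(t;x,r;x,r)\qquad\forall r\in\mathbb R.$$

*Proof.* By (1.2) and (2.4), we may assume $t=1$. Abbreviate $K_h(1;x,u;x,v)$ to $K_h(u,v)$, and set

$$T_h(r):=\int_0^\infty K_h(r+q,r+q)\,dq,\qquad\operatorname{Re}r\ge0.$$

For real $u,v\ge r\ge0$ we have $u^{3/2}\ge r^{3/2}+(u-r)^{3/2}$, likewise for $v$, and

$$|u-v|^{3/2}\le(u-r)^{3/2}+(v-r)^{3/2}.$$

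Since $\frac23-\frac{\sqrt2}3-\frac1{12}>\frac1{10}$, the estimate (2.5) with $\varepsilon=\frac1{12}$ gives

$$|K_h(u,v)|\le Ce^{-r^{3/2}}\exp\{-\tfrac1{10}(u-r)^{3/2}-\tfrac1{10}(v-r)^{3/2}\}.$$

By Hadamard's inequality, the $m$th term of (2.3) is at most $m^{m/2}(C'e^{-r^{3/2}})^m/m!$ in absolute value. Hence

$$1-F_h(1,x,r)=T_h(r)+O(e^{-2r^{3/2}}).$$

The same holds for $k$. By (1.3), $\Delta:=T_h-T_k$ satisfies

$$|\Delta(r)|\le Ce^{-2r^{3/2}},\qquad r\ge0.\tag{3.1}$$

Now let $r$ be complex with $\operatorname{Re}r\ge0$. For $q\ge0$ we have $\Lambda(r+q,r+q)\le|r|/2$. By Lemma 2.1(2) and (2.5) with $\varepsilon=\frac1{100}$,

$$|K_h(r+q,r+q)|\le C\exp\{-\tfrac43\operatorname{Re}r^{3/2}+\tfrac14|r|^{3/2}-q^{3/2}\}.$$

So $\Psi(r):=\exp(\frac74r^{3/2})\Delta(r)$ is continuous on the closed right half-plane, is holomorphic in its interior, and satisfies

$$|\Psi(r)|\le C_0\exp\{\tfrac5{12}\operatorname{Re}r^{3/2}+\tfrac14|r|^{3/2}\}.$$

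On the imaginary axis, $\operatorname{Re}r^{3/2}=-|r|^{3/2}/\sqrt2$. As $\frac5{12\sqrt2}>\frac14$, we have $|\Psi|\le C_0$ there.

Fix $\lambda>0$. The function $e^{\lambda r}\Psi(r)$ is bounded by $C_0$ on the imaginary axis, and it is bounded on $[0,\infty)$ by (3.1). Its order of growth is at most $\frac32<2$. By the Phragmén–Lindelöf theorem [Titchmarsh (1939), Chapter V], it is bounded in each of the two quadrants.

The same theorem, applied in the half-plane, now gives $|e^{\lambda r}\Psi(r)|\le C_0$. Letting $\lambda\to\infty$ shows that $\Delta\equiv0$. Differentiating gives the assertion for $r>0$, and analyticity extends it to all $r$. ∎

**Proposition 3.**

1. *Under the hypothesis of Theorem 1(1) with $x_0=0$, we have $K_h+K_{\check h}\equiv K_k+K_{\check k}$.*
2. *Under the hypothesis of Theorem 1(2), we have $K_h\equiv K_k$.*

*Proof.* In each case let $R$ be the difference of the two sides, and put $\partial_\pm:=\partial_u\pm\partial_v$. By (2.6),

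$$12\,\partial_tR=-(\partial_+^3+3\partial_+\partial_-^2)R,\qquad(\partial_x+\partial_{x'})R=-\partial_+\partial_-R.\tag{3.2}$$

Define

$$R_j(t,x,r):=(\partial_-^jR)(t;x,r;x,r).$$

On the diagonal, $\partial_+$ acts as $\partial_r$. By (2.4), (2.5) and Cauchy's estimates on a bidisc of fixed radius about $(r,r)$,

$$R_j(t,x,r)\to0\qquad\text{as }r\to\infty.\tag{3.3}$$

It suffices to find one $(t,x)$ such that $R_j(t,x,\cdot)\equiv0$ for all $j$. Indeed, all derivatives of $R$ in $(u,v)$ then vanish at $(t;x,0;x,0)$. By (2.6), so do all derivatives in the five variables, and $R\equiv0$ by analyticity.

1. By (2.4), $R(t;0,u;0,v)$ is symmetric in $(u,v)$. Hence $R_j(t,0,r)=0$ for odd $j$.

By Proposition 2 and (2.4), $R_0(t,0,r)=0$ on a set of times with an accumulation point in $(0,\infty)$, and therefore for all $t>0$. Suppose that $R_{2j}(\cdot,0,\cdot)\equiv0$. The first equation of (3.2) gives, at $x=0$,

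$$3\,\partial_rR_{2j+2}=-(12\,\partial_t+\partial_r^3)R_{2j}=0.$$

By (3.3), $R_{2j+2}(\cdot,0,\cdot)\equiv0$, which completes the induction.

2. By Proposition 2 and analyticity in $x$, we have $R_0(t_0,\cdot,\cdot)\equiv0$. The second equation of (3.2) gives $\partial_rR_{j+1}=-\partial_xR_j$. Induction and (3.3) show that $R_j(t_0,\cdot,\cdot)\equiv0$ for all $j$. ∎

## 4. Small times and Brownian crossing probabilities

The identities of Proposition 3 hold for every $t>0$, so we may let $t\downarrow0$.

For an upper semicontinuous $h:\mathbb R\to[-\infty,\infty)$, write $\operatorname{hypo}h:=\{(y,z):z\le h(y)\}$, which is a closed set. Given $P=(x,u)$ and $Q=(x',v)$ with $x<x'$, let $b$ be the Brownian bridge from $P$ to $Q$, and define

$$G_h(P;Q):=p_{x'-x}(v-u)\,\mathbb P\big(b(y)>h(y)\ \ \forall y\in[x,x']\big).\tag{4.1}$$

Quastel and Remenik (2022, Appendix A) computed the small time limit of the kernel for finitely many narrow wedges. We need it for all $h\in\mathrm{UC}$, but only at large heights.

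**Proposition 4.** *Let $h\in\mathrm{UC}$ satisfy $h(y)\le A+\gamma|y|$. If $x<x'$ and $u,v\ge1+A+\gamma(|x|+|x'|+1)$, then*

$$\lim_{t\downarrow0}K_h(t;x,u;x',v)=p_{x'-x}(v-u)-G_h(x,u;x',v).$$

*Proof.* For real $y,w$ and $t\lambda+y>0$, formula (2.1) gives

$$|s_{t,y}(w)|\le\big(4\pi(t\lambda+y)\big)^{-1/2}\exp\{t\lambda^3/3+y\lambda^2-\lambda w\}.\tag{4.2}$$

It also shows, with $\lambda=0$, that $s_{t,y}(w)\to p_y(w)$ as $t\downarrow0$ when $y>0$.

Choose $a\in(x,x')$ in (2.2). Then $f(z)\to p_{a-x}(u-z)$. Taking $\lambda=\pm1$ in (4.2) gives $|f(z)|\le Ce^{-|z|}$ for small $t$.

To treat $f^h$, let $(\sigma,Z)\in\operatorname{hypo}h$ with $\sigma\le a$. Put

$$y=\sigma-x,\qquad w=u-Z,\qquad m=A+\gamma|\sigma|-Z\ge0.$$

The assumption on $u$ gives $w\ge1+m$ if $y\ge-1$, and $w\ge1+m-\gamma|y|$ if $y<-1$. We claim that, uniformly in such $(\sigma,Z)$ and in small $t$,

$$|s_{t,y}(w)|\le Ce^{-m-(\gamma+1)|y|},\tag{4.3}$$

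and that $s_{t,y}(w)\to0$ when $y\le0$. There are three cases.

(i) Suppose $0<y\le a-x$. Take $\lambda=\max\{1,(y+t^{2/3})^{-1/2}\}$. Then $t\lambda^3/3+y\lambda^2$ is bounded, and $t\lambda+y\ge(y+t^{2/3})/3$. So (4.2) is at most $C\lambda e^{-\lambda(1+m)}\le Ce^{-m}$.

(ii) Suppose $-1\le y\le0$. Take $\lambda=2|y|/t+t^{-1/3}$. Then $t\lambda+y\ge t^{2/3}$, and

$$t\lambda^3/3+y\lambda^2=\lambda^2(t^{2/3}-|y|)/3\le3.$$

So (4.2) is at most $Ct^{-1/3}\exp\{-t^{-1/3}-m\}$.

(iii) Suppose $y<-1$. With the same $\lambda$ and $t^{2/3}\le\frac12$, the exponent in (4.2) is at most

$$-(\lambda^2/6-\gamma\lambda)|y|-\lambda(1+m).$$

Since $\lambda\ge t^{-1/3}$, for small $t$ we obtain the bound $Ct^{-1/3}\exp\{-t^{-1/3}-m-(\gamma+1)|y|\}$.

This proves the claim. Since $|Z|\le m+A+\gamma|x|+\gamma|y|$, the right side of (4.3) is at most $Ce^{-|Z|-(a-\sigma)}$. The processes $e^{\pm B(y)-y}$ are positive martingales, so optional stopping gives

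$$|f^h(z)|\le C\,\mathbb E_z\big[e^{-|B(\tau_-)|-\tau_-};\ \tau_-<\infty\big]\le Ce^{-|z|}.$$

By dominated convergence and the strong Markov property,

$$f^h(z)\to\mathbb E_z\big[p_{a-x-\tau_-}(u-B(\tau_-));\ \tau_-<a-x\big]=p_{a-x}(u-z)-G_h(x,u;a,z).$$

The last equality uses $u>h(x)$.

Thus $f-f^h\to G_h(x,u;a,\cdot)$. In the same way, $g-g^h\to G_h(a,\cdot\,;x',v)$, with the same bounds. The integrand of (2.2) equals $fg-(f-f^h)(g-g^h)$. Dominated convergence and the Markov property at $a$ complete the proof. ∎

## 5. Crossing probabilities for a pair of barriers

This section concerns Brownian motion only. We show that $G_{h_1}+G_{h_2}$, known at large heights, determines the pair $\{h_1,h_2\}$. Short bridges identify the upper envelope of the pair. A second argument shows that the two barriers cannot be exchanged on part of the line.

**Lemma 5.1.** *Let $h:\mathbb R\to[-\infty,\infty)$ be upper semicontinuous, and let $P=(x,u)$ and $Q=(x',v)$ with $x<x'$.*

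1. *$G_h$ is Borel, and $G_h(P;Q)>0$ if and only if neither $P$ nor $Q$ lies in $\operatorname{hypo}h$.*
2. *Let $(B_y)_{y\ge x}$ be a Brownian motion with $B_x=u$. Let $\rho$ be a stopping time, bounded by a constant smaller than $x'$, that does not exceed the hitting time of $\operatorname{hypo}h$. Then*
$$G_h(P;Q)=\mathbb E\,G_h\big((\rho,B_\rho);Q\big).$$
3. *$G_h(x,u;x',v)$ is real analytic in $u\in(h(x),\infty)$.*

*The last two statements also hold in the variable $Q$, with Brownian motion run to the left.*

*Proof.* The paths that avoid $\operatorname{hypo}h$ on $[x,x']$ form an open set in the uniform topology. It follows that $G_h$ is lower semicontinuous. If $P,Q\notin\operatorname{hypo}h$, this open set contains a path from $P$ to $Q$, because $h$ is upper semicontinuous and bounded above on $[x,x']$. The bridge has full support, so the first statement follows.

Before time $\rho$ the path avoids $\operatorname{hypo}h$. The second statement is therefore the strong Markov property.

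Applying it to exit times from small rectangles shows that $G_h$ solves $(\partial_x+\partial_u^2)G_h=0$ in the open set $\{x<x',\ u>h(x)\}$. Solutions of this equation are analytic in $u$. Time reversal gives the statements in $Q$. ∎

For the rest of the section, $h_1,h_2,k_1,k_2:\mathbb R\to[-\infty,\infty)$ are upper semicontinuous, $M$ is their pointwise maximum, and

$$D:=G_{h_1}+G_{h_2}-G_{k_1}-G_{k_2}.$$

We assume that

$$\text{for every }x<x'\text{ there is }u_0\text{ such that }D(x,u;x',v)=0\text{ for all }u,v\ge u_0.\tag{5.1}$$

By Lemma 5.1(3), applied first in $u$ and then in $v$,

$$D(P;Q)=0\qquad\text{whenever }P,Q\notin\operatorname{hypo}M.\tag{5.2}$$

The assumption is unchanged if we exchange $h_1$ with $h_2$, or $k_1$ with $k_2$, or the two pairs.

**Lemma 5.2.** *Assume (5.1). If $k_1(x)<c<h_1(x)$, then every neighbourhood of $x$ contains a point $y$ with*

$$k_2(y)>\max\{h_2(y),c\}.$$

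*Consequently, $\max\{h_1,h_2\}=\max\{k_1,k_2\}=M$.*

*Proof.* Suppose the first assertion fails. Then there is $\delta>0$ such that $k_1<c$ and $k_2\le\max\{h_2,c\}$ on $[x-\delta,x+\delta]$. Fix $u$ larger than the supremum of $M$ on this interval.

For $0<\varepsilon<\delta$, let $b$ be the bridge from $(x-\varepsilon,u)$ to $(x+\varepsilon,u)$. Let $I_h$ be the indicator that $b$ avoids $\operatorname{hypo}h$, and put

$$X:=I_{k_1}-I_{h_1}+I_{k_2}-I_{h_2}.$$

By (5.2), $\mathbb EX=0$. On $\{\min b>c\}$ we have $I_{k_1}=1$ and $I_{k_2}\ge I_{h_2}$. Since always $X\ge-2$,

$$X\ge\mathbf 1\{b(x)\le h_1(x)\}-3\cdot\mathbf 1\{\min b\le c\}.$$

Taking expectations and using the reflection principle,

$$\mathbb P\big(b(x)\le h_1(x)\big)\le3\,\mathbb P(\min b\le c)=3e^{-(u-c)^2/2\varepsilon}.$$

However, $b(x)$ is normal with mean $u$ and variance $\varepsilon$, and $0<u-h_1(x)<u-c$. The inequality is therefore false for small $\varepsilon$.

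For the second assertion, suppose that $h_1(x)>\max\{k_1(x),k_2(x)\}$. Choosing $c$ between these two numbers contradicts the upper semicontinuity of $k_2$. The other cases follow by symmetry. ∎

**Theorem 2.** *Under (5.1), $(k_1,k_2)$ equals $(h_1,h_2)$ or $(h_2,h_1)$.*

*Proof.* Say that a point $y$ has *type* $(i,j)$ if

$$h_i(y)=k_j(y)>\max\{h_{3-i}(y),k_{3-j}(y)\}.$$

A point has at most one type.

*Points of two different types.* Suppose that $(k_1,k_2)\ne(h_1,h_2)$. We claim that some point has type $(1,2)$ or $(2,1)$.

By symmetry, assume that $k_1(x)<c<h_1(x)$ for some $x$ and $c$. Then $k_1<c$ near $x$. Lemma 5.2 gives a point $y$ with $k_2(y)>h_2(y)$ and $k_2(y)>c>k_1(y)$. Since the two pairs have the same maximum, $h_1(y)=k_2(y)$. So $y$ has type $(1,2)$.

Likewise, if $(k_1,k_2)\ne(h_2,h_1)$, some point has type $(1,1)$ or $(2,2)$.

If the theorem fails, there are therefore points $y_1<y_2$, of types $(i_1,j_1)$ and $(i_2,j_2)$, such that exactly one of the equalities $i_1=i_2$ and $j_1=j_2$ holds. Using the symmetries again, we may assume that $y_1$ has type $(1,1)$ and $y_2$ has type $(1,2)$.

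*Stopping near $y_1$.* Choose $c<M(y_1)$ and $0<\delta<(y_2-y_1)/2$ such that $h_2<c$ and $k_2<c$ on $[y_1-\delta,y_1+\delta]$. Start a Brownian motion from $P=(y_1-\delta,u)$, where $u>\max\{M(y_1-\delta),c\}$. Let

$$\rho:=(y_1+\delta)\wedge\inf\big\{y\ge y_1-\delta: B_y\le\max\{M(y),c\}\big\}.$$

Let $\mu_1$ be the restriction to $\operatorname{hypo}M$ of the law of $(\rho,B_\rho)$.

With positive probability, $B$ stays above $c$ on $[y_1-\delta,y_1]$ and $B_{y_1}\le M(y_1)$. On this event $(\rho,B_\rho)\in\operatorname{hypo}M$, so $\mu_1\ne0$.

By continuity, $B_\rho\ge c$. Hence $\mu_1$-almost every point lies outside the hypographs of $h_2$ and $k_2$. By Lemma 5.2, it then lies in the hypographs of both $h_1$ and $k_1$.

Let $Q\notin\operatorname{hypo}M$ lie strictly to the right of $y_1+\delta$. By Lemma 5.1(2) and (5.2),

$$0=D(P;Q)=\mathbb E\,D\big((\rho,B_\rho);Q\big)=\int D(P';Q)\,\mu_1(dP').\tag{5.3}$$

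*Stopping near $y_2$.* Make the same construction near $y_2$, with a Brownian motion run to the left from a point $Q\notin\operatorname{hypo}M$. Let $Q'$ be its stopped position, and let $\mu_2\ne0$ be the restriction of the law of $Q'$ to $\operatorname{hypo}M$. Then $\mu_2$-almost every point lies in the hypographs of $h_1$ and $k_2$, and outside those of $h_2$ and $k_1$.

Substitute $D(P';Q)=\mathbb E\,D(P';Q')$ into (5.3). The integrand is bounded, since the two intervals are a positive distance apart. On $\{Q'\notin\operatorname{hypo}M\}$, the integral over $P'$ vanishes by (5.3). Therefore

$$\iint D(P';Q')\,\mu_1(dP')\,\mu_2(dQ')=0.$$

For almost every pair $(P',Q')$, Lemma 5.1(1) gives $G_{h_1}=G_{k_1}=G_{k_2}=0$ and $G_{h_2}>0$. The double integral is thus strictly positive, a contradiction. ∎

## 6. Uniqueness for the inverse problem

We now assemble the preceding results, and then apply them to profiles whose one-point laws have a symmetry.

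### 6.1. Identification of the profile

*Proof of Theorem 1.*

*One site.* By (1.2), we may take $x_0=0$. Proposition 3(1) gives $K_h+K_{\check h}\equiv K_k+K_{\check k}$. Let $t\downarrow0$. By Proposition 4, the pairs $(h,\check h)$ and $(k,\check k)$ satisfy (5.1). Theorem 2 shows that $k=h$ or $k=\check h$.

*One time.* Proposition 3(2) gives $K_h\equiv K_k$. By Proposition 4, the pairs $(h,h)$ and $(k,k)$ satisfy (5.1). Theorem 2 shows that $k=h$. ∎

### 6.2. Stationary and self-similar one-point laws

By (1.2), a translation or scaling symmetry of the profile passes to its one-point laws. Theorem 1 gives the converse, even when the symmetry is observed only locally.

**Proposition 5.** *Let $h\in\mathrm{UC}$.*

1. *Fix $t_0>0$. The law of $\mathfrak h(t_0,x)$ is the same for all $x$ in some open interval if and only if $h$ is constant.*
2. *The law of $t^{-1/3}\mathfrak h(t,0)$ is the same for all $t$ in some open interval if and only if there are $c_+,c_-\in[-\infty,\infty)$ such that*
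$$h(0)=0,\qquad h(y)=c_\pm\sqrt{|y|}\quad\text{for }\pm y>0.$$

*Proof.* In both cases, sufficiency follows from (1.2).

1. For small $c$, the profiles $h$ and $h(\cdot+c)$ have the same one-point laws at time $t_0$ on an interval of sites. By Theorem 1(2), they are equal. Hence $h$ is constant.

2. For $\lambda$ near 1, the profiles $h$ and $h_\lambda$ have the same laws at the origin on an interval of times. By Theorem 1(1), $h_\lambda\in\{h,\check h\}$. In either case $h_{\lambda^2}=h$.

The scalings that fix $h$ form a group containing a neighbourhood of 1, so $h_\lambda=h$ for all $\lambda>0$. Thus $h(y)=h(\pm1)\sqrt{|y|}$ for $\pm y>0$, and $h(0)\in\{0,-\infty\}$. Upper semicontinuity and $h\not\equiv-\infty$ force $h(0)=0$. ∎

The profiles in the second assertion are the square root data of Quastel and Remenik (2019), together with their degenerate cases. They include the narrow wedge ($c_\pm=-\infty$) and the flat profile ($c_\pm=0$), which produce the GUE and GOE Tracy–Widom laws. Both are even, so by Theorem 1(1) no other profile produces their laws at the origin over an interval of times. We leave open whether the law at a single point $(t,x)$ determines $h$ up to the reflection and the one-parameter family described in Section 1.
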